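# On logarithmic aging in strongly interacting glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A glass keeps a record of its past. A plastic film held in an electric field for an hour is still recovering hours later, and the shape of the recovery reveals how long the field was on. In many materials this shape is $\log(1+t_w/t)$, where $t_w$ is the duration of the perturbation. The accepted explanation assumes independent modes with equal weights and a $1/\lambda$ distribution of rates. Here we prove the law, in linear response, for interacting two-level systems with broadly distributed barriers. In two dimensions it holds for every short-range interaction, at every temperature, uniformly in the system size, and for all but a vanishing fraction of waiting times. The interactions enter only through the amplitude, which is a static susceptibility of the system with its slow degrees of freedom pinned. In higher dimensions we obtain the same law under a purely static condition.

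*Keywords:* Aging | Glasses | Random pinning | 1/f noise

---

Slow relaxation is usually explained by dividing a system into parts that relax separately. Grenet *et al.* [1] and Amir, Oreg and Imry [2, 3] showed that independent modes with rates distributed as $1/\lambda$ respond to a pulse of duration $t_w$ as $\log(1+t_w/t)$. In Ref. [3] this form was found to fit data on indium oxide, granular aluminum, mylar and porous silicon. The same picture accounts for memory in crumpled sheets [4].

The parts of a real glass, however, interact. In crumpled sheets the relaxation proceeds by cascades of coupled instabilities, which have been studied by experiment, simulation and scaling arguments [5, 6]. One can always diagonalize the linearized dynamics [3], but there is no evident reason for the collective modes to inherit a $1/\lambda$ distribution or to carry equal weights. Once the mobile degrees of freedom percolate, they form a large system that may itself be critical or glassy. Its relaxation time could depend on so many barriers that it becomes sharp.

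Here we show that in two dimensions such effects cannot spoil the law. When the spread of the barriers is large compared with the couplings and the temperature, the signal is

$$S(t,t_w)\simeq \beta h\,\rho(x)\,q'\big(p(x)\big)\,\log(1+t_w/t),\qquad x=\log t_w. \tag{1}$$

In this formula $h$ is the field, $\rho$ is the density of barriers in units of $kT$, and $p(x)$ is the fraction of barriers higher than $x$. The function $q(p)$ is the equilibrium overlap when a random fraction $p$ of the system is pinned [7]. For independent, unbiased two-level systems $q(p)=p$, and Eq. (1) reduces to the result of Ref. [3]. To our knowledge, Eq. (1) has not previously been established without a restriction on the strength or form of the short-range interactions.

We first describe the protocol and the model, and state the result with its error bound. We then determine the spectrum of rates, using an argument of the Imry–Ma type [8] to control the collective modes. Finally we derive the aging formula and the associated $1/f$ noise.

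## The protocol

Consider $N$ two-level systems, or spins, $\sigma_i=\pm1$. Their equilibrium distribution at inverse temperature $\beta$ is $\mu$, and $\langle\cdot\rangle$ denotes the average over $\mu$.

The system is in equilibrium until time $-t_w$. A field then adds $-h\Psi$ to the energy, where $\Psi=\sum_i\xi_i\sigma_i$, and is removed at time zero. The signs $\xi_i=\pm1$ are independent and unbiased, as for randomly oriented dipoles. The signal $S(t,t_w)$ is the deviation of $\Psi/N$ from equilibrium at time $t>0$, to first order in $h$, averaged over the signs and the barriers.

Let $-\mathcal L$ be the generator of the dynamics, which obeys detailed balance with and without the field. To first order, the initial state differs from the equilibrium in the field by the factor $1-\beta h(\Psi-\langle\Psi\rangle)$. The distribution at time zero is therefore $\mu\,[1+\beta h(1-e^{-t_w\mathcal L})\Psi]$. Evolving it for a time $t$ and averaging over the signs gives

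$$S=\beta h\,[Q(t)-Q(t+t_w)],\qquad Q(t)=\frac1N\sum_i\mathbb E\,\langle\sigma_i e^{-t\mathcal L}\sigma_i\rangle, \tag{2}$$

where $\mathbb E$ is the average over barriers.

## The model

Let $\sigma^j$ be the configuration $\sigma$ with spin $j$ reversed. This reversal occurs at rate $e^{-u_j}c_j(\sigma)$, where $u_j$ is a quenched barrier and $\mu(\sigma)c_j(\sigma)=\mu(\sigma^j)c_j(\sigma^j)$. Neither $\mu$ nor $c_j$ depends on the barriers. We make three assumptions.

**(i) Broad barriers.** The $u_j$ are independent, with a density $\rho$ whose total variation is $1/\Delta$. In particular $\rho\le1/(2\Delta)$. A flat distribution of width $2\Delta$ is one example. Another is a Gaussian, which gives the log-normal rates of Ref. [3].

**(ii) Bounded local fields.** For some $J\ge1$, both $c_j(\sigma)$ and $\mu(\sigma^j)/\mu(\sigma)$ lie in $[e^{-J},e^J]$. Heat-bath, Metropolis and Arrhenius rates are all allowed.

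**(iii) Area law in dimension $d\geq 1$.** For every integer $m\ge1$ the spins can be partitioned into blocks $B$ of at most $m$ spins such that

$$\sum_B I(\sigma_B;\sigma_{B^c})\le b\,N\,m^{-1/d}. \tag{3}$$

Here $I$ is the mutual information under $\mu$, with natural logarithms, and $b$ is a constant.

Assumption (iii) holds for all short-range systems [9]. Take any finite subset of $\mathbb Z^d$ with energy $-\sum_XJ_X\prod_{i\in X}\sigma_i$, and cut it by a randomly shifted grid of side $\ell=\lfloor m^{1/d}\rfloor$.

If the couplings have finite range, then $I(\sigma_B;\sigma_{B^c})$ is at most $\log2$ times the number of spins in $B$ coupled to $B^c$. These are on average a fraction $O(1/\ell)$ of all spins, so Eq. (3) holds with $b$ independent of the temperature. The same count gives $d=2$ for films of finite thickness. It also does so for nearest-neighbor models on planar networks of bounded degree, where removing $O(N/\sqrt m)$ vertices leaves components of size at most $m$ [10].

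For couplings of infinite range, compare $\mu$ with the product distribution obtained by deleting the couplings between $B$ and $B^c$. This bounds $I(\sigma_B;\sigma_{B^c})$ by $2\beta\sum|J_X|$, summed over the deleted couplings. The grid cuts $X$ with probability at most $d\operatorname{diam}(X)/\ell$, so Eq. (3) holds with $b=4d\max_i\beta\sum_{X\ni i}|J_X|\operatorname{diam}(X)$.

No translation invariance, decay of correlations or uniqueness of the Gibbs state is required.

We next define the amplitude. For a set $F$ of pinned spins, let

$$q_i(F)=\big\langle\,\langle\sigma_i\mid\sigma_F\rangle^2\,\big\rangle .$$

This number lies in $[0,1]$, increases with $F$, and equals one when $i\in F$. Let $\mathbb E_p$ be the average over sets $F$ containing each spin independently with probability $p$, and put $q(p)=N^{-1}\sum_i\mathbb E_p\,q_i(F)$. Differentiating gives

$$q'(p)=\frac1N\sum_{i,j}\chi_{ij}(p),\qquad \chi_{ij}(p)=\mathbb E_p\big[q_i(F\cup j)-q_i(F\setminus j)\big]\ge0. \tag{4}$$

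Any function of $\sigma_j$ is affine, so $\chi_{ij}$ is the average of $\mathrm{Cov}(\sigma_i,\sigma_j)^2/\mathrm{Var}(\sigma_j)$ with the spins in $F\setminus j$ pinned. Thus $q'$ is a spin-glass susceptibility of the pinned system. We write

$$p(x)=\int_x^\infty\rho(u)\,du,\qquad A(x)=\rho(x)\,q'(p(x)).$$

Assign to each spin $i$ a set $\mathcal N_i$ of at most $n$ neighbors. The part of the susceptibility that these miss is

$$\tau(n)=\min_{\{\mathcal N_i\}}\ \frac1N\sum_i\sum_{j\notin\mathcal N_i}\int_0^1p\,\chi_{ij}(p)\,dp .$$

Finally, fix $\Lambda\ge2$ and define the error of Eq. (1), over the whole relaxation curve, by

$$\mathrm{err}(x)=\sup_{1/\Lambda\le s\le\Lambda}\left|\frac{S(se^x,e^x)}{\beta h}-A(x)\log(1+1/s)\right|.$$

Throughout, $C$ denotes constants depending only on $b$, $d$ and $\Lambda$. We shall prove two statements. **In any dimension, for every $n\ge1$,**

$$\int p(x)\,\mathrm{err}(x)\,dx\le C\,[\tau(n)+n\eta]^{1/4},\qquad \eta=(J/\Delta)^{1/(2d+1)}. \tag{5}$$

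**In two dimensions, for $n\ge512$,**

$$\tau(n)\le C\,(\log\log n)^{-1/2}. \tag{6}$$

Choosing $n=\lceil(\Delta/J)^{1/10}\rceil$ gives the main result. **Every two-dimensional system satisfying (i)–(iii), with $\Delta/J$ large, obeys**

$$\int p(x)\,\mathrm{err}(x)\,dx\le C\,\big[\log\log(\Delta/J)\big]^{-1/8}, \tag{7}$$

**whatever its size.** One-dimensional systems are included, since they also satisfy Eq. (3) with $d=2$.

Equation (7) also controls the relative error. By (ii), the variance of a spin given all the others is at least $e^{-J}$, so the diagonal terms of Eq. (4) give $A\ge e^{-J}\rho$. Fix $J$ and consider waiting times with $p(x)$ above any fixed positive value. By Markov's inequality, those at which Eq. (1) fails by a given percentage have $\rho$-measure tending to zero as $\Delta\to\infty$. For flat $\rho$, they occupy a vanishing fraction of the decades.

In the derivation we put $\varepsilon=\tau(n)+n\eta$. We may assume $\varepsilon\le1$, since the left side of Eq. (5) is always bounded by a constant.

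### Slow spins act as pinned spins

At time $e^x$, the variable $y_j=x-u_j$ tells us whether spin $j$ is fast or slow. In place of $Q$ we first study the resolvent, which has the variational form

$$R_i=\langle\sigma_i(1+e^x\mathcal L)^{-1}\sigma_i\rangle=\max_g\Big\{2\langle\sigma_ig\rangle-\langle g^2\rangle-\sum_je^{y_j}\mathcal D_j(g)\Big\}, \tag{8}$$

where $\mathcal D_j(g)=\tfrac12\langle c_j\,[g(\sigma^j)-g(\sigma)]^2\rangle$. Hence $R_i$ lies in $[0,1]$ and decreases in each $y_j$.

Use the partition of Eq. (3) with $m=\lceil\eta^{-d}\rceil$, and set $M=4Jm$. These choices make each of $m^{-1/d}$, $1/m$ and $mM/\Delta$ at most $C\eta$. Let $B$ be the block containing $i$, and let $F=\{k:y_k<0\}$ be the set of slow spins. We claim that whenever $|y_k|\ge M$ for all $k\in B$,

$$q_i(F\cap B)-\frac1m\ \le\ R_i\ \le\ q_i(F\cup B^c)+\frac1m . \tag{9}$$

For the lower bound, insert $g=\langle\sigma_i\mid\sigma_{F\cap B}\rangle$ into Eq. (8). The first two terms give $q_i(F\cap B)$. Only spins in $F\cap B$ contribute to the last term, which is at most $2me^{J-M}\le1/m$.

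For the upper bound, keep in the last term only the fast spins $B'=B\setminus F$. Let $\Pi$ be the conditional average given all spins outside $B'$. By (ii), the conditional distribution on $B'$ is within a factor $e^{Jm}$ of the uniform one. For the uniform distribution, the variance of $g$ is at most $\tfrac14\sum_k$ of the mean of $[g(\sigma^k)-g(\sigma)]^2$. Using also $c_k\ge e^{-J}$, we obtain

$$\langle(g-\Pi g)^2\rangle\le e^{3Jm}\sum_{k\in B'}\mathcal D_k(g).$$

The last term of Eq. (8) is therefore at least $m\langle(g-\Pi g)^2\rangle$. Maximizing separately over $\Pi g$ and $g-\Pi g$ gives $R_i\le\langle(\Pi\sigma_i)^2\rangle+1/(1+m)$. This proves Eq. (9).

The overlap $q_i(F)$ lies between the two overlaps in Eq. (9), so

$$|R_i-q_i(F)|\le G_i(F)+\frac1m,\qquad G_i(F)=q_i(F\cup B^c)-q_i(F\cap B). \tag{10}$$

The condition $|y_k|\ge M$ fails somewhere in $B$ with probability at most $mM/\Delta\le C\eta$.

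To bound $G_i$ we follow El Alaoui and Montanari [11], who used the same device for statistical estimation on amenable graphs. Pinsker's inequality gives, for $F\subset F'$,

$$q_i(F')-q_i(F)\le2I(\sigma_i;\sigma_{F'}\mid\sigma_F). \tag{11}$$

Order the spins of $B$ by independent uniform labels, apply the chain rule for mutual information, and average over the labels. The result is

$$I(\sigma_B;\sigma_{B^c})=\sum_{i\in B}\int_0^1dp\ \mathbb E_p\,I\big(\sigma_i;\sigma_{B^c}\mid\sigma_{(F\cap B)\setminus i}\big).$$

Define $\Gamma_i(p)=\mathbb E_pG_i(F\setminus i)$ and $\Gamma=N^{-1}\sum_i\Gamma_i$. Equations (3) and (11) then give

$$\int_0^1\Gamma(p)\,dp\le2b\,m^{-1/d}\le C\eta. \tag{12}$$

Since $G_i(F)=0$ when $i\in F$, we have $\mathbb E_pG_i(F)=(1-p)\Gamma_i$. For $j\ne i$ we likewise have $\mathbb E_pG_i(F\setminus j)=(1-p)\,\mathbb E_pG_i(F\setminus\{i,j\})$. Conditioning on whether $j\in F$ now shows that, for every $j$,

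$$\mathbb E_pG_i(F)\le\Gamma_i,\qquad \mathbb E_pG_i(F\setminus j)\le\Gamma_i,\qquad p\,\mathbb E_pG_i(F\cup j)\le\Gamma_i. \tag{13}$$

Each spin is slow independently with probability $p(x)$, and $\rho\,dx=-dp$. Writing $R(x)=N^{-1}\sum_i\mathbb ER_i$, we conclude that

$$\int\rho(x)\,\big|R(x)-q(p(x))\big|\,dx\le C\eta. \tag{14}$$

### The spectrum of rates

Equation (14) describes the relaxation only on the coarse scale $\log t\sim\Delta$. The aging signal is of order $1/\Delta$, which is much smaller than the error in that equation. To resolve it we need the derivative

$$W(x)=-R'(x)=\frac1N\sum_{i,j}\mathbb E\Big(-\frac{\partial R_i}{\partial y_j}\Big).$$

Every term in this sum is nonnegative. We shall bound the nearby terms from below, and then show that they exhaust the total weight.

Let $\rho_-(x)$ be the infimum of $\rho$ on $[x-M,x+M]$. By (i), $\int(\rho-\rho_-)\,dx\le2M/\Delta\le C\eta$. Integrating over $u_j$ in this interval gives

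$$\mathbb E\Big(-\frac{\partial R_i}{\partial y_j}\Big)\ge\rho_-\,r_{ij}\ge\rho\,r_{ij}-(\rho-\rho_-),$$

where $r_{ij}=\mathbb E\big[R_i|_{y_j=-M}-R_i|_{y_j=M}\big]$ lies in $[0,1]$.

Equation (10) applies to the two terms of $r_{ij}$, with slow sets $F\cup j$ and $F\setminus j$ respectively. Together with Eq. (13), it gives

$$p\,r_{ij}\ge p\,\chi_{ij}(p)-2\Gamma_i(p)-C\eta .$$

Sum over $j\in\mathcal N_i$, using the sets that attain $\tau(n)$, and discard the other terms of $W$. Averaging over $i$ and integrating over $x$, we find from Eq. (12) that

$$\int p\,(A-W)_+\,dx\le\tau(n)+Cn\eta. \tag{15}$$

The total weight follows from an integration by parts. Since $R(-\infty)=q(1)=1$,

$$\int pW\,dx=1-\int\rho R\,dx,\qquad \int pA\,dx=1-\int_0^1q(p)\,dp .$$

These differ by at most $C\eta$, by Eq. (14). The identity $|W-A|=(W-A)+2(A-W)_+$ therefore yields

$$\|p\,(W-A)\|_1\le C\varepsilon, \tag{16}$$

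where $\|\cdot\|_1$ is the $L^1$ norm in $x$.

We also need $A$ to vary slowly. In Eq. (4), keep only $j\in\mathcal N_i$ and replace $q_i(\cdot)$ by $q_i(\,\cdot\cap B)$. Call the resulting sum $\tilde\chi(p)$. Each of its terms is the average of a $[0,1]$-valued function of at most $m$ pinning variables. Hence $0\le\tilde\chi\le n$ and $|\tilde\chi'|\le nm$. By Eq. (13), the replacement changes $p$ times the truncated sum by at most $2n\Gamma$.

The function $a(x)=p(x)\rho(x)\tilde\chi(p(x))$ thus satisfies

$$\|pA-a\|_1\le C\varepsilon,\qquad \mathrm{TV}(a)\le\frac n\Delta+\frac{n+nm}{2\Delta}\le C\varepsilon, \tag{17}$$

where $\mathrm{TV}$ is the total variation. Equations (16) and (17) say that the weight of the exact collective modes is locally uniform in $\log\lambda$. This is the $1/\lambda$ law.

### Two dimensions

We now prove Eq. (6). The underlying comparison is that of Imry and Ma [8], made rigorous for random fields by Aizenman and Wehr [12] and quantified by Dario, Harel and Peled [13]. Its relevance to random pinning was pointed out by Cammarota and Biroli [7, 14].

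In a block of side $\ell$, the pinned fraction fluctuates by about $1/\ell$. The information per spin that crosses the boundary is also of order $1/\ell$. We show that these fluctuations, acting on many scales, leave no susceptibility at large distances.

Fix an integer $L\ge2$. For $r=L+1,\dots,2L$, let $B_r(i)$ be the block containing $i$ in the partition of Eq. (3) with $m=4^r$. Take $\mathcal N_i=\bigcup_rB_r(i)$, which has at most $2\cdot16^L$ elements.

Give the spins independent labels $\alpha_k$ with the logistic density

$$w(\alpha)=\frac{e^\alpha}{(1+e^\alpha)^2}.$$

We use two properties of this density. First, $|w'/w|\le1$. Second, $w(\alpha)=p(1-p)$, where $p$ is the probability that a label is below $\alpha$.

With $F_j=\{k:\alpha_k<\alpha_j\}$, define

$$Y_i=\sum_{j\notin\mathcal N_i}w(\alpha_j)\,I\big(\sigma_i;\sigma_j\mid\sigma_{F_j\setminus i}\big).$$

By the chain rule, these mutual informations summed over all $j\neq i$ total at most $\log2$. Hence $0\le Y_i\le1$ for every choice of labels.

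For $j\ne i$, Eq. (11) gives $\chi_{ij}\le2(1-p)\,\mathbb E_pI(\sigma_i;\sigma_j\mid\sigma_{F\setminus\{i,j\}})$. Writing $\mathbb E$ for the average over labels in this subsection, we obtain

$$\tau(2\cdot16^L)\le\frac2N\sum_i\mathbb EY_i. \tag{18}$$

Now take a block $B$ at scale $r$, and apply the chain rule both inside and outside it:

$$I(\sigma_B;\sigma_{B^c})=\sum_{i\in B}\sum_{j\notin B}I(\sigma_i;\sigma_j\mid\sigma_{F_{ij}}), \tag{19}$$

where

$$F_{ij}=\{k\in B:\alpha_k<\alpha_i\}\cup\{k\notin B:\alpha_k<\alpha_j\}.$$

Average Eq. (19) over the labels, writing $\alpha_i=\alpha_j+\delta$ in each term. For $0\le\delta\le1$, the density of $\alpha_i$ is $w(\alpha_j+\delta)\ge w(\alpha_j)/e$. The set $F_{ij}$ is the set $F_j\setminus i$ computed after lowering the labels in $B\setminus i$ by $\delta$. Under the average, this shift is equivalent to inserting the factor

$$Z_i(r,\delta)=\prod_{k\in B_r(i)\setminus i}\frac{w(\alpha_k+\delta)}{w(\alpha_k)} .$$

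All terms are nonnegative, so we may keep only $j\notin\mathcal N_i$ and $0\le\delta\le K2^{-r}$, for any $0<K\le2^L$. Summing over blocks and using Eq. (3) with $d=2$ gives

$$bN2^{-r}\ \ge\ \frac1e\sum_i\int_0^{K2^{-r}}d\delta\ \mathbb E\,[Y_i\,Z_i(r,\delta)] .$$

The factor $2^{-r}$ cancels when $\delta$ is rescaled. This is where two dimensions enter. Averaging over scales, we get

$$\frac1N\sum_i\mathbb E\,[Y_i\bar Z_i]\le\frac{eb}K,\qquad \bar Z_i=\frac1{LK}\sum_{r=L+1}^{2L}\int_0^Kd\theta\ Z_i(r,\theta2^{-r}). \tag{20}$$

It remains to show that $\bar Z_i$ is close to one. Each factor $w(\alpha_k+\delta)/w(\alpha_k)$ has mean one and differs from one by at most $(e-1)\delta$. Two factors for the same spin therefore have a product with mean at most $1+3\delta\delta'$.

The blocks $B_r(i)$ and $B_{r'}(i)$ share at most $4^{\min(r,r')}$ spins. For $\theta,\theta'\le K$ it follows that

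$$\mathbb E\big[Z_i(r,\theta2^{-r})\,Z_i(r',\theta'2^{-r'})\big]\le\exp\big(3K^2\,2^{-|r-r'|}\big)\le1+2^{-|r-r'|}e^{3K^2}.$$

Thus $\bar Z_i$ has mean one and variance at most $3e^{3K^2}/L$. Since $0\le Y_i\le1$, Eq. (20) gives

$$\frac1N\sum_i\mathbb EY_i\le\frac{eb}K+\Big(\frac{3e^{3K^2}}L\Big)^{1/2}.$$

Choose $K^2=\tfrac16\log L$ and $L=\lfloor\log_{16}(n/2)\rfloor$. Together with Eq. (18), this proves Eq. (6).

## Derivation of the aging formula

We must now pass from the resolvent back to real time. The operator $\mathcal L$ is self-adjoint and nonnegative, so

$$Q(t)=Q(\infty)+\int\nu(dz)\,\exp(-te^{-z}),$$

where $\nu$ is a positive measure of mass at most one. It gives the weight of the modes with relaxation time $e^z$. In terms of convolutions,

$$W=\nu*w,\qquad V(x)\equiv-\frac{dQ(e^x)}{dx}=(\nu*v)(x),$$

with $w$ as above and $v(x)=\exp(x-e^x)$. Both kernels have unit integral.

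Consider the signed measure $\kappa(dz)=p(z)\,\nu(dz)-a(z)\,dz$, whose total absolute mass is at most $C$. For any kernel $f$, the bound $|p'|\le1/(2\Delta)$ and Eq. (17) give

$$\Big\|\,\kappa*f-p\,\big(\nu*f-A\textstyle\int f\big)\Big\|_1\le C\varepsilon\int(1+|x|)\,|f(x)|\,dx. \tag{21}$$

With $f=w$, Eq. (16) shows that $\|\kappa*w\|_1\le C\varepsilon$.

The kernel $w$ is analytic in the strip $|\mathrm{Im}\,x|<\pi$, and $|w(x+iy)|=1/(2\cosh x+2\cos y)$. Hence $(\kappa*w)(\cdot+\zeta)$ is an analytic function of $\zeta$ with values in $L^1$. Its norm is at most $C$ for $|\mathrm{Im}\,\zeta|\le8\pi/9$, and at most $C\varepsilon$ for real $\zeta$. Hadamard's three-lines theorem then gives

$$\|(\kappa*w)(\cdot+iy)\|_1\le C\varepsilon^{1/4}\qquad\text{for }|y|\le2\pi/3. \tag{22}$$

On the other hand, the residue at $\zeta=-e^x$ shows that

$$v(x)=\frac1{2\pi i}\int e^\zeta\,w(x-\log\zeta)\,\frac{d\zeta}\zeta .$$

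The contour comes in along $\arg\zeta=-2\pi/3$, follows the unit circle through $\zeta=1$, and leaves along $\arg\zeta=2\pi/3$. The weight $|e^\zeta/\zeta|$ is integrable on it, so Eq. (22) implies $\|\kappa*v\|_1\le C\varepsilon^{1/4}$. Using Eq. (21) with $f=v$, we obtain

$$\|p\,(V-A)\|_1\le C\varepsilon^{1/4}. \tag{23}$$

The relaxation is thus locally logarithmic, with slope $A$. By Eq. (2),

$$\frac{S(se^x,e^x)}{\beta h}-A(x)\log(1+1/s)=\int_{\log s}^{\log(1+s)}\big[V(x+y)-A(x)\big]\,dy. \tag{24}$$

To estimate the integrand, first replace $p(x)V(x+y)$ by $(pV)(x+y)$. This costs at most $|y|/(2\Delta)$ in $L^1$, because $\int V\le1$. Equations (23) and (17) then let us pass successively to $(pA)(x+y)$, $a(x+y)$, $a(x)$ and $(pA)(x)$. Hence

$$\int p(x)\,|V(x+y)-A(x)|\,dx\le C\varepsilon^{1/4}+C|y|\,\varepsilon .$$

For all $s\in[1/\Lambda,\Lambda]$, the range of integration in Eq. (24) lies inside $[-\log\Lambda,\log(1+\Lambda)]$. Integrating the last bound over this interval proves Eq. (5), and with it Eq. (7).

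## Connection to $1/f$ noise

For independent fluctuators, the noise measures the density of barriers [15]. The corresponding statement for interacting systems follows from the estimates above.

Let $P(\omega)=\int[Q(|t|)-Q(\infty)]\,e^{i\omega t}dt$ be the equilibrium noise spectrum per spin. At $\omega=e^{-x}$ we have $\omega P(\omega)=(\nu*\mathrm{sech})(x)$. Moreover,

$$\mathrm{sech}\,x=\int_{-\pi/2}^{\pi/2}w(x+iy)\,dy .$$

Equations (21) and (22) therefore give

$$\int p(x)\,\big|\,e^{-x}P(e^{-x})-\pi A(x)\big|\,dx\le C\varepsilon^{1/4}. \tag{25}$$

Every system covered by Eq. (7) thus has $1/f$ noise, in the same sense in which it ages logarithmically. Its amplitude is the independent-fluctuator value multiplied by $q'$. This factor cancels in the ratio of the aging signal to the noise, so that relation is unaffected by interactions.

## The range of validity

In two dimensions, Eq. (7) covers spin glasses with bounded couplings, random-field magnets, plaquette models and ferromagnets, above, at and below any transition. For finite-range couplings its constant does not depend on the temperature. The small parameter $J/\Delta$ is then essentially the larger of the coupling energy and $kT$, divided by the spread of the barrier energies.

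The worst-case rate in Eq. (7) is very slow, and we do not claim that it is optimal. It establishes the limit but gives no useful estimate of experimental corrections. If $\tau(n)$ decays as a power of $n$, Eq. (5) gives instead a power of $J/\Delta$, in any dimension.

An example is the nearest-neighbor ferromagnet on $\mathbb Z^d$ in arbitrary bounded fields. Ding, Song and Sun [16] proved that its connected correlations never exceed the zero-field correlation $\langle\sigma_i\sigma_j\rangle_0$. Pinned spins act as fields, so $\chi_{ij}\le e^J\langle\sigma_i\sigma_j\rangle_0^2$. This decays exponentially at every temperature above the zero-field critical point [17]. Equation (1) therefore holds throughout that range, in all dimensions.

For $d\ge3$ we do not prove the law unconditionally. Random pinning is predicted to cause a jump of $q(p)$ in some three-dimensional glasses [7]. At such a jump $A$ develops a delta function as $N\to\infty$, whereas $V\le1/e$, so Eq. (23) cannot hold with a small right side.

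We have worked with the averaged signal. On a lattice, with finite-range rates and barriers bounded below, this is also the signal of a single macroscopic sample. Influence then propagates at a finite speed [18], so at fixed times the response is a spatial average of quasi-local functions of the independent signs and barriers. Its variance vanishes as $N\to\infty$, while our bounds are uniform in $N$.

The results concern linear response from equilibrium, single-spin dynamics and independent barriers. They allow exceptional waiting times. They do not address aging after a quench, the nonlinear cascades of Refs. [5, 6], or unscreened Coulomb and dipolar forces.

## Conclusions

We have shown that the aging law $\log(1+t_w/t)$ does not require independent modes. For two-dimensional systems with short-range interactions, it follows from a broad distribution of local barriers alone, at any temperature and system size. The $1/\lambda$ spectrum of the collective modes is derived, together with their total weight per decade. Interactions change the law only through the factor $q'(p)$, which can be computed from equilibrium statistics and which also sets the level of the $1/f$ noise.

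## References

1. T. Grenet, J. Delahaye, M. Sabra and F. Gay, Eur. Phys. J. B **56**, 183 (2007).
2. A. Amir, Y. Oreg and Y. Imry, Phys. Rev. Lett. **103**, 126403 (2009).
3. A. Amir, Y. Oreg and Y. Imry, Proc. Natl. Acad. Sci. USA **109**, 1850 (2012); arXiv:1112.3371.
4. Y. Lahini, O. Gottesman, A. Amir and S. M. Rubinstein, Phys. Rev. Lett. **118**, 085501 (2017).
5. D. Shohat, Y. Friedman and Y. Lahini, Nature Phys. **19**, 1890 (2023).
6. D. J. Korchinski, D. Shohat, Y. Lahini and M. Wyart, arXiv:2409.17415.
7. C. Cammarota and G. Biroli, Proc. Natl. Acad. Sci. USA **109**, 8850 (2012).
8. Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
9. M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).
10. R. J. Lipton and R. E. Tarjan, SIAM J. Comput. **9**, 615 (1980).
11. A. El Alaoui and A. Montanari, arXiv:1904.03313, Lemma 6.3.
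12. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
13. P. Dario, M. Harel and R. Peled, arXiv:2101.01711.
14. C. Cammarota and G. Biroli, arXiv:1210.8399.
15. P. Dutta and P. M. Horn, Rev. Mod. Phys. **53**, 497 (1981).
16. J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023).
17. M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).
18. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Ch. I.
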